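\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\hot}{\mathfrak}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\conc}{{}^\frown}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}

\title{Powers of $M$-separable topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming only that $\hot d$ is regular or equal to $\hot c$, we construct for
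every $n\geq1$ a countable Boolean topological group whose $n$-th power is
$M$-separable and whose $(n+1)$-st power is not. In particular, such groups
exist under NCF and in the Miller model, where $M$-separable function spaces are
known to be productive. We also show that an $M$-separable countable topological
vector space over $\mathbb Q$ consistently fails to be $S$-separable, and that
in the Laver model finite products of countable $H$-separable spaces are
$H$-separable.
\end{abstract}

\maketitle

\section{Introduction}

We study combinatorial density properties in topological groups and their
products. A space $X$ is \emph{$M$-separable} \cite{Sch99} if any sequence
$\la D_m:m\in\w\ra$ of dense subsets of $X$ admits finite sets
$L_m\subset D_m$ whose union is dense. It is \emph{$H$-separable} \cite{BBM09}
if the $L_m$ can be chosen so that each non-empty open set meets almost all of
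them. Aurichi, Maesano and Zdomskyy \cite{AMZ} introduced an intermediate
notion: $X$ is \emph{$S$-separable} if the $L_m$ can be chosen so that, given
finitely many non-empty open sets, a single $L_m$ meets them all. They proved
that for countable spaces the $M$- and $S$-separability coincide under the
principle NCF of near coherence of filters \cite[Theorem~1.1]{AMZ}.

These properties behave particularly well in function spaces. If $C_p(T)$ is
$M$-separable, then so are its finite powers \cite[Corollary~2.12]{BBMT08}, and
it follows that $C_p(T)$ is $S$-separable \cite[Theorem~1.6]{AMZ}. In the Miller
model, if moreover $T$ is second countable, then the product of $C_p(T)$ with any
countable $M$-separable space is $M$-separable \cite{RZ20}. One may ask how much
of this is due to the group structure, and for the $S$-separability this is
Question~1.7 of \cite{AMZ}. Our main result shows that the two product theorems
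do not extend to groups. All topological groups below are Hausdorff, and a group
is \emph{Boolean} if $x+x=0$ for all its elements $x$.

\begin{theorem}\label{main}
Suppose that $\hot d$ is regular or $\hot d=\hot c$. Then for every $n\geq1$
there is a countable Boolean topological group $G$, with a base at zero
consisting of open subgroups, such that $G^n$ is $M$-separable and $G^{n+1}$ is
not.
\end{theorem}

The assumption is very weak. Since $\hot d$ has uncountable cofinality, it holds
whenever $\hot c\leq\aleph_{\w_1}$, and so in the Miller model and in every other
model of $\hot u<\hot g$ or of NCF with continuum $\aleph_2$. In fact it follows
from NCF alone, under which $\hot d$ is the cofinality of every non-trivial
ultrapower of $\w$ \cite{Bla86}. Together with \cite[Theorem~1.1]{AMZ} this gives

\begin{corollary}\label{ncf}
(NCF) There is a countable $S$-separable Boolean topological group whose square
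is not $M$-separable.
\end{corollary}

Thus the Miller model instance of the product problem from \cite{BBMT08}, see
\cite[Question~1.2]{RZ20}, has a negative answer already for the square of a
group.

Pairs of $M$-separable groups with a non-$M$-separable product were obtained
earlier under CH \cite{MTZ16} and under $\hot b=\hot d$ \cite{RZ10}. The most
general results known to us are those of \cite[Proposition~3.1]{STZ21}, where
such pairs are constructed from $\hot d\leq\hot r$ with $\hot d$ regular, and in
the Blass--Shelah model. All these examples come from function spaces. By the
theorems quoted above, function spaces cannot distinguish between two finite
powers, and they give no examples of this kind in the Miller model. Our groups
are of a different nature: they do not even have countable fan tightness. The
recursion along a dominating family in our proof is in the tradition of
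\cite[Lemma~17]{BT06} and \cite{TZ08}. The new ingredient is the family of
subgroups to which it is applied.

We have not been able to remove the assumption on $\hot d$ altogether.

\begin{question}
Is Theorem~\ref{main} provable in ZFC? The only remaining case is that of a
singular $\hot d$ with $\aleph_{\w_1}\leq\hot d<\hot c$.
\end{question}

The implication from $M$- to $S$-separability cannot be extended to groups in
ZFC either. Recall that $X$ is \emph{$R$-separable} \cite{BBM09} if in the
definition of the $M$-separability the sets $L_m$ can be taken to be singletons.

\begin{theorem}\label{tvs}
($\cov(\mathcal M)=\hot c$) There is a countable Hausdorff topological vector
space over $\mathbb Q$ which is $R$-separable, and hence $M$-separable, but not
$S$-separable.
\end{theorem}

In view of \cite[Theorem~1.1]{AMZ}, both parts of \cite[Question~1.7]{AMZ} are
therefore independent of ZFC.

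Finally, the $H$-separability differs from the $M$-separability with respect to
products. Repov\v s and Zdomskyy \cite{RZ18} proved that in the Laver model the
product of two countable $H$-separable spaces is $M$-separable. In \cite{BMZ23}
the conclusion was improved to the $H$-separability restricted to decreasing
sequences of dense sets. The next theorem answers
\cite[Question~1.2(3),(4)]{RZ18}, which was raised again in
\cite[Question~1.5]{BMZ23}.

\begin{theorem}\label{laver}
In the Laver model, the product of finitely many countable $H$-separable spaces
is $H$-separable.
\end{theorem}

This statement fails under CH, even for groups \cite[Corollary~6.2]{MTZ16}, so it
is independent of ZFC.

Sections~\ref{sec_groups} and \ref{sec_tvs} use nothing beyond the definitions of
$\hot d$ and $\cov(\mathcal M)$. Section~\ref{sec_laver} relies on standard facts
about the Laver model, which are stated there. The remaining cardinal
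characteristics mentioned above are defined in \cite{Bla10}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Powers of $M$-separable Boolean groups}\label{sec_groups}

Throughout this section $n\geq1$ is fixed and $N=2^n$. We first describe a
countable group $G$, and a group topology on it for every suitable
$B\subset3^\w$. The assumption on $\hot d$ is used only at the end, in the choice
of $B$.

For $z\in3^\w$ let $\supp(z)=\{i:z(i)\neq0\}$, and let $z^{(m)}$ be the sequence
which agrees with $z$ below $m$ and vanishes from $m$ on. Let $Q$ be the set of
those $z$ whose support is finite. For $s\in3^{<\w}$ put
$[s]=\{z\in3^\w:s\subset z\}$.

A \emph{root} is a sequence $r\in3^{<\w}$ which is empty or ends with $2$, and $R$
is the set of all roots. The \emph{block} $Q_r$ consists of those $q\in Q$ for
which $r$ is the longest root contained in $q$. The blocks partition $Q$, and for
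$r,r'\in R$ we have
\begin{equation}\label{blocks}
Q_r\subset[r']\ \text{ if }r'\subset r,\qquad
Q_r\cap[r']=\emptyset\ \text{ otherwise.}
\end{equation}

\begin{definition}
A \emph{configuration} is a pair $\la r,S\ra$, where $r\in R$ and $S$ is a
non-empty finite subset of $Q\cap[r]$ having at most $N$ points in each block.
\end{definition}

Let $\la\la r_k,S_k\ra:k\in\w\ra$ enumerate all configurations. Fix a strictly
increasing sequence $\la l_k:k\in\w\ra$ such that $|r_k|\leq l_k$ and
$\supp(q)\subset l_k$ for all $q\in S_k$, and set $V_{k,q}=[q\uhr l_k]$ for
$q\in S_k$. For a fixed $k$ these sets are pairwise disjoint subsets of $[r_k]$.
If $j\leq k$, then each $V_{k,q}$ is contained in or disjoint from each $V_{j,p}$.

Let $\Gamma$ be the disjoint union of $R$ and $\{\la k,q\ra:k\in\w,\ q\in S_k\}$.
To every $\gamma\in\Gamma$ we assign a number $\|\gamma\|$ and two clopen sets
$A_\gamma,Z_\gamma\subset3^\w$:
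\begin{itemize}
\item if $\gamma=r\in R$, then $\|\gamma\|=|r|$, $A_\gamma=[r]$ and
$Z_\gamma=\emptyset$;
\item if $\gamma=\la k,q\ra$, then $\|\gamma\|=l_k$, $A_\gamma=V_{k,q}$ and
$Z_\gamma=[r_k]\setminus\bigcup_{p\in S_k}V_{k,p}$.
\end{itemize}
Let $G=[\Gamma]^{<\w}$, with the symmetric difference as the group operation $+$.
We say that $\gamma$ \emph{occurs} in $\vec g\in G^d$ if it belongs to some
coordinate of $\vec g$. Let $\|\vec g\|$ be the maximum of $\|\gamma\|$ over such
$\gamma$, or $0$ if there are none. For every $m$ only finitely many
$\vec g\in G^d$ satisfy $\|\vec g\|\leq m$. For $v\in\IZ_2^d$, we denote by
$v\cdot\gamma\in G^d$ the tuple whose $i$-th coordinate is $\{\gamma\}$ if
$v_i=1$, and is zero otherwise.

For $z\in3^\w$ define a homomorphism $\chi_z:G\to\IZ_2$ and two subgroups of $G$
by
\begin{gather*}
\chi_z(g)=|\{\gamma\in g:z\in A_\gamma\}|\bmod2,\\
T_z=\{g\in G:z\notin Z_\gamma\text{ for all }\gamma\in g\},\qquad
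W_z=T_z\cap\ker\chi_z.
\end{gather*}
We apply $\chi_z$ to tuples coordinatewise, so that $\chi_z(\vec g)\in\IZ_2^d$
for $\vec g\in G^d$. The definitions give
\begin{equation}\label{local}
\text{if $z$ and $z'$ agree below $\|\vec g\|$, then }\
\vec g\in W_z^d\iff\vec g\in W_{z'}^d.
\end{equation}
For $r\in R$ let $H_r$ be the subgroup of those $g$ which contain no $\la k,q\ra$
with $r_k=r$. For finite $P\subset R$ and $F\subset3^\w$ set
$$O(P,F)=\bigcap_{r\in P}H_r\cap\bigcap_{z\in F}W_z.$$

We call $B\subset3^\w$ \emph{admissible} if it is dense and each of its elements
takes the value $2$ infinitely often. For such $B$, let $G_B$ be the group $G$
with the topology in which the subgroups $O(P,F)$, where $P\in[R]^{<\w}$ and
$F\in[B]^{<\w}$, form a base at zero.

This topology is Hausdorff. Indeed, let $g\neq0$. If $\la k,q\ra\in g$, then
$g\notin H_{r_k}$. Otherwise $g\subset R$. Take a shortest $r\in g$ and extend it
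by zeros to $z\in3^\w$. Then $\chi_z(g)=1$, so $g\notin W_b$ for any $b\in B$
agreeing with $z$ below $\|g\|$.

The next lemma is the reason for the bound $N$ in the definition of a
configuration.

\begin{lemma}\label{escape}
For every $\vec g\in G^{n+1}$ there is $\vec a\in G^{n+1}$ in which only roots
occur, such that $\vec g+\vec a\notin W_z^{n+1}$ for all $z\in3^\w$.
\end{lemma}
\begin{proof}
For $r\in R$ set
$$C_r=\{\chi_q(\vec g):q\in Q_r,\ \vec g\in T_q^{n+1}\}\subset\IZ_2^{n+1}.$$
We claim that $|C_r|\leq N$. By \eqref{blocks}, the roots occurring in $\vec g$
contribute the same amount to $\chi_q(\vec g)$ for all $q\in Q_r$, and the pairs
$\la j,p\ra$ with $r_j\not\subset r$ contribute nothing. So $|C_r|\leq1$ if no
$\la j,p\ra$ with $r_j\subset r$ occurs in $\vec g$.

Otherwise let $k$ be the largest such $j$. If $q\in Q_r$ and
$\vec g\in T_q^{n+1}$, then $q\in V_{k,p}$ for some $p\in S_k$, because
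$q\in[r_k]$. By the maximality of $k$, the map $q\mapsto\chi_q(\vec g)$ is
constant on each $V_{k,p}\cap Q_r$. It remains to count the $p\in S_k$ for which
this set is non-empty. If $q\in V_{k,p}\cap Q_r$, then $p=q^{(l_k)}$. When
$|r|\leq l_k$ this gives $p\in S_k\cap Q_r$, and there are at most $N$ such points.
When $|r|>l_k$, the point $p$ is determined by $r$. The claim follows.

Let $l=\|\vec g\|$. Since $N<2^{n+1}$, for every root $r$ with $|r|\leq l$ we can
pick $c_r\in\IZ_2^{n+1}\setminus C_r$. Put $a_r=c_r$ for the empty root. For other
roots put $a_r=c_r+c_{r^-}$, where $r^-$ is the longest root properly contained in
$r$. Set $\vec a=\sum_{|r|\leq l}a_r\cdot r$.

If $q\in Q_r$ and $|r|\leq l$, then $\vec a\in T_q^{n+1}$ and
$\chi_q(\vec a)=c_r$. Hence either $\vec g+\vec a\notin T_q^{n+1}$, or
$\chi_q(\vec g+\vec a)\neq0$. In both cases $\vec g+\vec a\notin W_q^{n+1}$. This
applies to $q=z^{(l)}$ for any $z\in3^\w$, and \eqref{local} completes the proof
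because $\|\vec g+\vec a\|\leq l$.
\end{proof}

\begin{proposition}\label{not_M}
Let $B$ be admissible. Suppose that for every $f\in\w^\w$ there is $b\in B$ with
$|\supp(b)\cap f(m)|\leq m$ for all $m$. Then $G_B^{n+1}$ is not $M$-separable.
\end{proposition}
\begin{proof}
Let $K_m=\{z\in3^\w:|\supp(z)|\leq m\}$ and
$$D_m=\{\vec x\in G^{n+1}:\vec x\notin W_z^{n+1}\text{ for all }z\in K_m\}.$$
To see that $D_m$ is dense, fix a basic open set $\vec g+O(P,F)^{n+1}$ and take
$\vec a$ from Lemma~\ref{escape}. For each $b\in F$ choose a root
$\rho_b\subset b$ with more than $m$ non-zero entries and with
$[\rho_b]\cap F=\{b\}$. Set
$$\vec a\,'=\sum_{b\in F}\chi_b(\vec a)\cdot\rho_b.$$
Only roots occur in $\vec a+\vec a\,'$, and $\chi_b(\vec a+\vec a\,')=0$ for all
$b\in F$. Thus $\vec a+\vec a\,'\in O(P,F)^{n+1}$. No $z\in K_m$ extends any
$\rho_b$, so $\vec a\,'\in W_z^{n+1}$ for all $z\in K_m$. Therefore
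$\vec g+\vec a+\vec a\,'\in D_m$, as required.

Now let $L_m\subset D_m$ be finite. Choose $f$ so that $\|\vec x\|\leq f(m)$ for
all $\vec x\in L_m$, and take $b\in B$ as in the assumption. Then
$b^{(f(m))}\in K_m$, and hence $L_m\cap W_b^{n+1}=\emptyset$ by \eqref{local}. So
$\bigcup_{m\in\w}L_m$ misses the non-empty open set $W_b^{n+1}$.
\end{proof}

The same argument in $G$ itself, applied to $g=0$ and the set $a$ consisting of
the empty root, shows that such a group $G_B$ does not have countable fan
tightness at zero.

We turn to the $n$-th power. Call $h\in\w^\w$ \emph{fast} if it is increasing and
$h(m)>m$ for all $m$.

\begin{definition}\label{rich}
Let $h$ be fast and $\vec b$ be a finite sequence of elements of $3^\w$. We define
\emph{$(h,\vec b)$-good} intervals $I=[u,v)\subset\w$ by recursion on the length
of $\vec b$. If $\vec b$ is empty, then $I$ is $(h,\vec b)$-good when
$h(u)\leq v$. The interval $I$ is $(h,\vec b\conc b)$-good if it contains $N$
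pairwise disjoint $(h,\vec b)$-good intervals $I_t$, $t<N$, such that
\begin{itemize}
\item[$(i)$] $b$ vanishes on each $I_t$; and
\item[$(ii)$] the points $b^{(\min I_t)}$, $t<N$, are pairwise distinct and belong
to one block $Q_r$, where $|r|-1\in I$.
\end{itemize}
The sequence $\vec b$ is \emph{$h$-rich} if there are $(h,\vec b)$-good intervals
with arbitrarily large minimum. In particular, the empty sequence is $h$-rich.
\end{definition}

\begin{lemma}\label{step}
Let $d\in\w^\w$, and let $\mathcal P$ be a family of fewer than $\hot d$ pairs
$\la h,\vec b\ra$ such that $\vec b$ is $h$-rich. Then there is $b\in3^\w$ taking
the value $2$ infinitely often, such that $|\supp(b)\cap d(m)|\leq m$ for all $m$,
and $\vec b\conc b$ is $h$-rich for all $\la h,\vec b\ra\in\mathcal P$.
\end{lemma}
\begin{proof}
We use twice the following standard fact.
\begin{itemize}
\item[$(*)$] For every family $\mathcal G$ of fewer than $\hot d$ fast functions
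there is a fast $e$ with the following property. If $j_{i+1}>e(j_i)$ for all
$i\in\w$, then for each $g\in\mathcal G$ there are infinitely many $i$ with
$g(j_i+1)\leq j_{i+1}$.
\end{itemize}
Indeed, take $e$ which is not eventually dominated by any $g\circ g$, where
$g\in\mathcal G$. Suppose that $j_{i+1}<g(j_i+1)$ for almost all $i$. For large
$m$ choose $i$ with $j_{i-1}<m\leq j_i$. Then $j_i+1\leq g(j_{i-1}+1)\leq g(m)$,
and so $e(m)\leq e(j_i)<j_{i+1}<g(j_i+1)\leq g(g(m))$, a contradiction.

By a \emph{gap} of an infinite set $J\subset\w$ we mean an open interval between
two consecutive elements of $J$. For $\pi=\la h,\vec b\ra\in\mathcal P$ fix a fast
$g_\pi$ such that each $[u,g_\pi(u))$ contains an $(h,\vec b)$-good interval. By
$(*)$ there is $J=\{j_0<j_1<\cdots\}$ with $j_i\geq d(i)$ for all $i$, such that
for each $\pi$ infinitely many gaps of $J$ contain an $(h,\vec b)$-good interval.
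Call these the $\pi$-gaps.

Next, fix a fast $g'_\pi$ such that each $[u,g'_\pi(u))$ contains $N$ distinct
$\pi$-gaps. By $(*)$ again, there is an infinite $J'\subset J$ such that for each
$\pi$ infinitely many gaps of $J'$ contain $N$ distinct $\pi$-gaps.

Let $b$ be equal to $2$ on $J'$, to $1$ on $J\setminus J'$, and to $0$ elsewhere.
Then $|\supp(b)\cap d(m)|\leq m$ because $j_m\geq d(m)$. If a gap $(j,j')$ of $J'$
contains $N$ distinct $\pi$-gaps, then $[j,j')$ is $(h,\vec b\conc b)$-good, the
root in $(ii)$ being $b\uhr(j+1)$.
\end{proof}

\begin{definition}\label{bound}
Let $\vec D=\la D_m:m\in\w\ra$ be a sequence of subsets of $G^n$, and let
$F\subset3^\w$ be finite. A fast function $h$ is a \emph{bound} for
$\la\vec D,F\ra$ if the following holds for every $m$. Whenever
$\vec g\in G^n$, $\|\vec g\|\leq m$, $P$ is a set of roots of length at most $m$,
and $C$ is a set of points of $Q$ with supports contained in $m$, the set
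$$D_m\cap\big(\vec g+O(P,F\cup C)^n\big)$$
is either empty or has an element $\vec x$ with $\|\vec x\|\leq h(m)$.
\end{definition}

For each $m$ there are only finitely many triples $\la\vec g,P,C\ra$ to consider.
Hence every pair $\la\vec D,F\ra$ has a bound, and we fix one, $h_{\vec D,F}$. Any
fast function above a bound is again a bound. Note that this notion does not refer
to a topology on $G$.

\begin{proposition}\label{yes_M}
Let $B=\{b_\xi:\xi<\hot d\}$ be an injectively enumerated admissible set. Suppose
that for every sequence $\vec D$ of subsets of $G^n$ there is $\alpha<\hot d$ with
the following property:
\begin{itemize}
\item[$(\dagger)$] for every finite $F_0\subset\{b_\xi:\xi<\alpha\}$ there is a
bound $h$ for $\la\vec D,F_0\ra$ such that $\la b_{\xi_1},\dots,b_{\xi_\nu}\ra$ is
$h$-rich whenever $\alpha\leq\xi_1<\dots<\xi_\nu<\hot d$.
\end{itemize}
Then $G_B^n$ is $M$-separable.
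\end{proposition}
\begin{proof}
Let $\vec D=\la D_m:m\in\w\ra$ be a sequence of dense subsets of $G_B^n$. As in
\cite[Lemma~2.1]{GS11}, we may assume that it is decreasing: replace $D_m$ by
$\bigcup_{i\geq m}D_i$, and afterwards assign each point selected at stage $m$ to
some $i\geq m$ for which it lies in the original $D_i$.

Take $\alpha$ as in $(\dagger)$ and set
$$f(m)=\min(\supp(b_\alpha)\setminus m),\qquad
L_m=\{\vec x\in D_m:\|\vec x\|\leq f(m)\}.$$
The sets $L_m$ are finite. We show that their union meets a given basic open set
$\vec g+O(P,F)^n$. We may assume that $b_\alpha\in F$. Let
$F_0=F\cap\{b_\xi:\xi<\alpha\}$, and list $F\setminus F_0$ as $c_1,\dots,c_\nu$ in
the \emph{decreasing} order of the indices, so that $c_\nu=b_\alpha$. By
$(\dagger)$ there is a bound $h$ for $\la\vec D,F_0\ra$ such that
$\la c_\nu,\dots,c_1\ra$ is $h$-rich.

Choose roots $\rho_i\subset c_i$, $1\leq i\leq\nu$, such that $\rho_i\notin P$ and
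$[\rho_i]\cap F=\{c_i\}$. The sets $[\rho_i]$ are then pairwise disjoint. Fix an
$(h,\la c_\nu,\dots,c_1\ra)$-good interval $I$ whose minimum exceeds $\|\vec g\|$
and the lengths of all roots in $P\cup\{\rho_1,\dots,\rho_\nu\}$.

\smallskip
\emph{Step 1: the configurations.} Let $E=\IZ_2^n$, so that $|E|=N$. Unfolding
Definition~\ref{rich}, we get intervals $I_s$ for $s\in E^{\leq\nu}$, with
$I_\emptyset=I$, such that $I_s$ is $(h,\la c_\nu,\dots,c_{|s|+1}\ra)$-good. For
$|s|<\nu$ this is witnessed by the intervals $I_{s\conc t}$, $t\in E$. For
$1\leq i\leq\nu$ and $s\in E^i$ put
$$q_s=c_i^{(\min I_s)},$$
and note that $c_i$ vanishes on $I_s$.

For a fixed $s\in E^{i-1}$, the $N$ points $q_{s\conc t}$ are distinct and lie in
one block, whose root has its last entry in $I_s$. The intervals $I_s$,
$s\in E^{i-1}$, are pairwise disjoint, so different $s$ give different blocks.
Consequently, $s\mapsto q_s$ is injective on $E^i$, and
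$\la\rho_i,\{q_s:s\in E^i\}\ra$ is a configuration. Let $k(i)$ be its number, and
set
$$\vec e=\sum_{i=1}^\nu\ \sum_{s\in E^{i-1}}\ \sum_{t\in E}
t\cdot\la k(i),q_{s\conc t}\ra\ \in G^n.$$
For $\gamma=\la k(i),q\ra$ we have $A_\gamma\cup Z_\gamma\subset[\rho_i]$. Since
$\rho_i\notin P$ and $[\rho_i]\cap F_0=\emptyset$, it follows that
$\vec e\in O(P,F_0)^n$. Since the sets $[\rho_i]$ are disjoint, we also have
\begin{equation}\label{pattern}
\vec e\in T_{q_{s\conc t}}^n\quad\text{and}\quad\chi_{q_{s\conc t}}(\vec e)=t
\qquad\text{for all }s\in E^{<\nu},\ t\in E.
\end{equation}

\smallskip
\emph{Step 2: the choice of a branch.} Let $P'$ be the finite set consisting of
the elements of $P$ and all roots contained in some $q_s$. As $D_{\max I}$ is
dense, there is $\vec w\in O(P',F_0)^n$ such that
$$\vec y=\vec g+\vec e+\vec w\in D_{\max I}.$$
If $\gamma=\la k,q\ra$ occurs in $\vec w$, then $r_k\notin P'$, so no $q_s$ belongs
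to $[r_k]\supset A_\gamma\cup Z_\gamma$. Thus $\vec w\in T_{q_s}^n$, and only roots
contribute to $\chi_{q_s}(\vec w)$. By \eqref{blocks}, $\chi_{q_s}(\vec w)$ depends
only on the block of $q_s$.

Define $\sigma\in E^\nu$ recursively: given $s=\sigma\uhr i$, let $\sigma(i)$ be
the common value of $\chi_{q_{s\conc t}}(\vec w)$, $t\in E$. By \eqref{pattern},
$$\vec e+\vec w\in W_{q_{\sigma\uhr i}}^n\qquad\text{for all }1\leq i\leq\nu.$$

\smallskip
\emph{Step 3: a point of $L_m$.} Let $m=\min I_\sigma$. Then
$[m,h(m))\subset I_\sigma\subset I_{\sigma\uhr i}$ for each $i$. Hence $c_i$
vanishes on $[m,h(m))$, we have $q_{\sigma\uhr i}=c_i^{(m)}$, and this point agrees
with $c_i$ below $h(m)$. For $i=\nu$ we get in particular $h(m)\leq f(m)$.

Put $C=\{q_{\sigma\uhr i}:1\leq i\leq\nu\}$. Since $D_{\max I}\subset D_m$, the
point $\vec y$ belongs to
$$D_m\cap\big(\vec g+O(P,F_0\cup C)^n\big).$$
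As $h$ is a bound for $\la\vec D,F_0\ra$, this set has an element $\vec x$ with
$\|\vec x\|\leq h(m)$. Then $\vec x\in L_m$. Moreover,
$\|\vec x+\vec g\|\leq h(m)$, so \eqref{local} gives $\vec x+\vec g\in W_{c_i}^n$
for all $i$. Thus $\vec x\in\vec g+O(P,F)^n$, which completes the proof.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}.}
Fix fast functions $d_\xi$, $\w\leq\xi<\hot d$, such that every element of
$\w^\w$ is everywhere below one of them. If $\hot d=\hot c$, fix also an
enumeration $\la\vec D^\xi:\w\leq\xi<\hot d\ra$ of all sequences of subsets of
$G^n$. Let $\{b_\xi:\xi<\w\}$ be an injectively enumerated admissible set.

Suppose that $\w\leq\xi<\hot d$ and $b_\eta$ has been chosen for all $\eta<\xi$.
Let $\CH_\xi$ consist of the following fast functions:
\begin{itemize}
\item[$(a)$] $d_\eta$, for $\w\leq\eta\leq\xi$;
\item[$(b)$] for each $\eta<\xi$, a function $h_\eta$, fixed once and for all, such
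that $\supp(b_\eta)$ meets every interval $[m,h_\eta(m))$;
\item[$(c)$] in case $\hot d=\hot c$, also $h_{\vec D^\eta,F}$ for
$\w\leq\eta\leq\xi$ and finite $F\subset\{b_\zeta:\zeta<\xi\}$.
\end{itemize}
These families increase with $\xi$ and have size less than $\hot d$. We maintain
the following condition:
\begin{equation}\label{ind}
\la b_{\xi_1},\dots,b_{\xi_\nu}\ra\text{ is $h$-rich whenever }
\w\leq\xi_1<\dots<\xi_\nu\text{ and }h\in\CH_{\xi_1}.
\end{equation}
To obtain $b_\xi$, apply Lemma~\ref{step} to $d=d_\xi$ and to the family of all
pairs $\la h,\emptyset\ra$ with $h\in\CH_\xi$ and all pairs
$\la h,\la b_{\xi_1},\dots,b_{\xi_\nu}\ra\ra$ as in \eqref{ind} with $\xi_\nu<\xi$.
This preserves \eqref{ind}. For $\eta<\xi$ the sequence $b_\xi$ vanishes on some
interval $[m,h_\eta(m))$, so $b_\xi\neq b_\eta$.

The set $B=\{b_\xi:\xi<\hot d\}$ is admissible, and
$|\supp(b_\xi)\cap d_\xi(m)|\leq m$ for all $\xi\geq\w$ and $m\in\w$. By
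Proposition~\ref{not_M}, $G_B^{n+1}$ is not $M$-separable.

It remains to check the assumption of Proposition~\ref{yes_M}. Given $\vec D$, by
\eqref{ind} it suffices to find $\alpha\geq\w$ such that $\CH_\alpha$ contains a
bound for $\la\vec D,F_0\ra$ for every finite $F_0\subset\{b_\xi:\xi<\alpha\}$. If
$\hot d=\hot c$, take $\alpha$ with $\vec D=\vec D^\alpha$ and use $(c)$. If
$\hot d$ is regular, choose for each finite $x\subset\hot d$ an ordinal $\eta(x)$
such that $d_{\eta(x)}$ is everywhere above $h_{\vec D,\{b_\xi:\xi\in x\}}$. By the
regularity there is an infinite $\alpha<\hot d$ with $\eta(x)<\alpha$ for all
finite $x\subset\alpha$, and it is as required by $(a)$. Hence $G_B^n$ is
$M$-separable.
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{$M$-separable not $S$-separable vector spaces under
$\cov(\mathcal M)=\hot c$}\label{sec_tvs}

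Let $X$ be the vector space of all finitely supported sequences of rationals, and
let $\tau_0$ be its topology inherited from $\mathbb R^\w$. Call a subset of $X$
\emph{large} if it is not contained in a finite-dimensional subspace. All non-empty
$\tau_0$-open sets are large. So we can recursively choose a basis
$\{e_{m,i}:m,i\in\w\}$ of $X$ such that each $E_m=\{e_{m,i}:i\in\w\}$ is
$\tau_0$-dense.

We identify a $\mathbb Q$-linear map $\theta:X\to\mathbb R$ with the point
$\la\theta(e_{m,i})\ra$ of $\mathbb R^{\w\times\w}$. For $f\in\w^\w$ let $\Theta_f$
be the set of those $\theta$ such that for every $m$ the numbers
$\theta(e_{m,i})$, $i<f(m)$, are either all $\geq0$ or all $\leq0$. This is a
non-empty closed subset of $\mathbb R^{\w\times\w}$, and hence a Polish space.

\begin{lemma}\label{generic}
If $Y\subset X$ is large, then $\theta[Y]$ is dense in $\mathbb R$ for comeager
many $\theta\in\Theta_f$.
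\end{lemma}
\begin{proof}
For a non-empty open interval $J$, the set of $\theta\in\Theta_f$ with
$\theta[Y]\cap J\neq\emptyset$ is open. It suffices to show that it is dense. Let
$\theta_0\in\Theta_f$, and let $\Delta=k\times l$, where $l\geq f(m)$ for all
$m<k$. Pick $y\in Y$ with a non-zero coefficient at some $e_{m,i}$ with
$\la m,i\ra\notin\Delta$. Let $\theta$ agree with $\theta_0$ on $\Delta$ and vanish
on all other basis vectors except $e_{m,i}$, where its value is chosen so that
$\theta(y)\in J$. Then $\theta\in\Theta_f$. Since such sets $\Delta$ are cofinal in
$[\w\times\w]^{<\w}$, we are done.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{tvs}.}
Enumerate $\w^\w$ as $\la f_\xi:\xi<\hot c\ra$, and all sequences of subsets of $X$
as $\la\la D^\xi_m:m\in\w\ra:\xi<\hot c\ra$. We recursively choose
$Y_\xi\subset X$ and $\theta_\xi\in\Theta_{f_\xi}$. Let $\tau_\xi$ be the weakest
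topology which contains $\tau_0$ and makes all $\theta_\eta$, $\eta<\xi$,
continuous. For $\xi<\hot c$ it has a base of size less than $\hot c$. The inductive
assumption is that all $E_m$ and all $Y_\eta$, $\eta<\xi$, are $\tau_\xi$-dense.
It is clearly preserved at limit stages.

Suppose that all $D^\xi_m$ are $\tau_\xi$-dense. Each non-empty basic open set meets
the range of comeager many sequences in the product $\prod_{m}D^\xi_m$ of discrete
spaces. By $\cov(\mathcal M)=\hot c$ there are $x_m\in D^\xi_m$ such that
$Y_\xi=\{x_m:m\in\w\}$ is $\tau_\xi$-dense. If some $D^\xi_m$ is not
$\tau_\xi$-dense, put $Y_\xi=X$.

Every non-empty $U\in\tau_\xi$ meets all $E_m$, and so it is large. Every
finite-dimensional subspace is contained in a $\tau_0$-closed finite-dimensional
one. It follows that $Y\cap U$ is large for every $\tau_\xi$-dense $Y$. By
Lemma~\ref{generic} and $\cov(\mathcal M)=\hot c$, there is
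$\theta_\xi\in\Theta_{f_\xi}$ such that $\theta_\xi[Y\cap U]$ is dense in
$\mathbb R$ for every non-empty basic $U\in\tau_\xi$ and every $Y$ among the $E_m$
and the $Y_\eta$, $\eta\leq\xi$. All these sets $Y$ are then $\tau_{\xi+1}$-dense.

The topology $\tau_{\hot c}$ is a Hausdorff vector topology. A sequence of
$\tau_{\hot c}$-dense sets appears at some stage $\xi$, and its terms are
$\tau_\xi$-dense. So $Y_\xi$ witnesses the $R$-separability for this sequence.

On the other hand, all $E_m$ are $\tau_{\hot c}$-dense. Given finite
$L_m\subset E_m$, find $\xi$ with $L_m\subset\{e_{m,i}:i<f_\xi(m)\}$ for all $m$.
The open sets $\{x:\theta_\xi(x)>0\}$ and $\{x:\theta_\xi(x)<0\}$ are non-empty,
and no $L_m$ meets both of them. Thus $\la X,\tau_{\hot c}\ra$ is not
$S$-separable.
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Products of $H$-separable spaces in the Laver model}\label{sec_laver}

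The Laver model is the extension $V[\mathbb G]$ of a model of GCH by the countable
support iteration $\IP_{\w_2}$ of the Laver forcing. Smaller conditions are
stronger. For a Laver tree $T$ and $t\in T$, the tree $T_t$ consists of the nodes of
$T$ compatible with $t$. We need three known facts.
\begin{itemize}
\item[(L1)] For $\alpha<\w_2$, the model $V[\mathbb G]$ is an extension of
$V[\mathbb G_\alpha]$ by $\IP_{\w_2}$ as defined in $V[\mathbb G_\alpha]$, see
\cite[Lemma~11]{Lav76}.
\item[(L2)] Given in $V[\mathbb G]$ finitely many sets of reals and functions from
reals to reals, there are cofinally many $\alpha<\w_2$ such that
$V[\mathbb G_\alpha]$ contains their restrictions to $V[\mathbb G_\alpha]$. This is
the usual reflection argument, see the proof of \cite[Lemma~5.10]{BS87}.
\item[(L3)] Let $p\in\IP_{\w_2}$, and let $\dot x$ be a name for a subset of $\w$.
There are $p'\leq p$ and finite sets $\U_s\subset\mathcal P(\w)$, for
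$s\in p'(0)$ extending the stem, with the following property. For every such $s$,
every $k\in\w$, and all but finitely many immediate successors $t$ of $s$ in
$p'(0)$,
$$p'(0)_t\conc p'\uhr[1,\w_2)\Vdash\exists u\in\U_s\ (\dot x\cap k=u\cap k).$$
This is \cite[Lemma~14]{Lav76}, in the form used in \cite{RZ18}. By coding, it
applies also to names for pairs of subsets of $\w$.
\end{itemize}

The idea of using the $H$-separability to exclude those $u\in\U_s$ whose interior
is empty comes from the proof of \cite[Lemma~2.2]{RZ18}. We apply it to both
factors at once and at every node of the tree, and then read off the finite sets
from the Laver real.

\medskip
\noindent\textit{Proof of Theorem~\ref{laver}.}
It suffices to consider two factors $X_0,X_1$. Adding a countable discrete summand
if necessary, we may assume that both have $\w$ as the underlying set. Let
$\la D_m:m\in\w\ra$ be a sequence of dense subsets of $X_0\times X_1$. For $i<2$ let
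$\CN_i$ be the family of sets with empty interior in $X_i$. Fix also a function
assigning to each sequence of dense subsets of $X_i$ a sequence of finite sets which
witnesses the $H$-separability for it.

By (L1) and (L2) we may pass to an intermediate model, which we call $V$ again, and
assume the following. The sequence $\la D_m:m\in\w\ra$, the families
$\CN_i'=\CN_i\cap V$, and the restrictions of the two functions to $V$ belong to
$V$. Fix $p_0\in\mathbb G$ forcing that these objects are related in the way just
described to $\dot X_0$ and $\dot X_1$. Let $\dot\ell$ name the first Laver real.
We claim that $p_0$ forces that the finite sets
$$D_m\cap\big(\dot\ell(m)\times\dot\ell(m)\big),\qquad m\in\w,$$
witness the $H$-separability of the product for $\la D_m:m\in\w\ra$.

Work in $V$. Let $p\leq p_0$ force that $\dot U_i$ is a non-empty open subset of
$\dot X_i$ for $i<2$. Apply (L3) to $\la\dot U_0,\dot U_1\ra$, getting $p'\leq p$ and
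finite sets $\U_s$ of pairs $\la u_0,u_1\ra$. For $i<2$ let
$\la A^i_k:k\in\w\ra$ list, each infinitely often, the set $\w$ and all sets
$\w\setminus u_i$ such that $\la u_0,u_1\ra$ belongs to some $\U_s$ and
$u_i\in\CN_i'$. These sets are forced to be dense in $\dot X_i$. Hence $V$ contains
a sequence of finite sets $K^i_k\subset A^i_k$ which is forced by $p_0$ to witness
the $H$-separability. Find $q\leq p'$ and $k_0\in\w$ such that
\begin{equation}\label{hit}
q\Vdash\dot U_i\cap K^i_k\neq\emptyset\quad\text{for all }i<2\text{ and }k\geq k_0.
\end{equation}

For each $s\in q(0)$ extending the stem, choose $k_s\in\w$ so large that the
following hold for all $\la u_0,u_1\ra\in\U_s$:
\begin{itemize}
\item[$(a)$] if $u_i\in\CN_i'$, then $K^i_k\subset k_s\setminus u_i$ for some
$k\geq k_0$;
\item[$(b)$] if $u_0\notin\CN_0'$ and $u_1\notin\CN_1'$, then
$D_{|s|}\cap(u_0\times u_1)$ has a point in $k_s\times k_s$.
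\end{itemize}
Item $(a)$ can be arranged because $\w\setminus u_i$ is listed infinitely often. In
the situation of $(b)$, the set $u_0\times u_1$ is forced to have non-empty interior,
so it meets $D_{|s|}$.

Let $T\subset q(0)$ be obtained by keeping, at each node $s$ extending the stem,
only those immediate successors $t=s\conc j$ for which $j\geq k_s$ and the
conclusion of (L3) holds with $k=k_s$. Only finitely many successors of each node
are removed, so $T$ is a Laver tree with the same stem.

For $s$ and $t=s\conc j\in T$ as above, the condition $T_t\conc q\uhr[1,\w_2)$ forces
that $\la\dot U_0,\dot U_1\ra$ agrees below $k_s$ with some
$\la u_0,u_1\ra\in\U_s$. By \eqref{hit} and $(a)$, this pair satisfies
$u_i\notin\CN_i'$ for both $i$. By $(b)$, the same condition therefore forces that
$D_{|s|}\cap(\dot U_0\times\dot U_1)$ has a point in $k_s\times k_s$. It also forces
$\dot\ell(|s|)=j\geq k_s$. Consequently, $T\conc q\uhr[1,\w_2)\leq p$ forces that
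$$(\dot U_0\times\dot U_1)\cap D_m\cap\big(\dot\ell(m)\times\dot\ell(m)\big)
\neq\emptyset$$
for all $m$ not smaller than the length of the stem of $T$. Since $p$, $\dot U_0$
and $\dot U_1$ were arbitrary, the claim follows.
\hfill$\Box$

\end{document}
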